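\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Charge dependence of the absorption of massless scalar waves by Reissner-Nordstr\"om black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the scalar absorption cross section of a static black hole of mass $M$ depends on its charge-to-mass ratio $q$. Numerical results, the area law and geometrical optics all suggest that it decreases with $q$. We show that this is not always so. At every sufficiently low frequency $\omega$, the weakest absorber is not the extreme black hole, but one with $\sqrt{1-q^2}\approx 2\pi M\omega/|\ln M\omega|$. This follows from a low-frequency formula whose error is controlled uniformly in the charge. We also prove an inequality, valid at any frequency, for the charge dependence of each partial wave with $l+1/2>2M\omega$. It implies that the total cross section does decrease on $0\le q\le 0.9$, both for $M\omega\le 0.12$ and at all sufficiently high frequencies. Finally, we prove that the transmission probability decreases strictly with $l$, for every charge and frequency.
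\end{abstract}

\maketitle

\section{Introduction}

As a target for waves, a black hole has no single size. To a massless scalar wave of very long wavelength it presents the area of its horizon~\cite{Das,Higuchi}. At short wavelengths its absorption cross section oscillates about the capture cross section for light rays~\cite{Sanchez,DEF}. Between these limits one usually integrates the radial equation numerically~\cite{FHM}.

When charge is added at fixed mass, the horizon and the capture disc both shrink. Crispino, Dolan and Oliveira~\cite{CDO} computed scalar cross sections for Reissner-Nordstr\"om black holes with $|Q|/M=0$, $0.5$ and $1$. They concluded that the absorption cross section decreases as the charge increases, and related this to the growth of the potential barrier. Massive fields were treated later in Ref.~\cite{Benone}.

Much is now known analytically about this problem (see Ref.~\cite{KZ} for a review). There are rigorous lower bounds on the transmission probabilities~\cite{Visser,NB}. There are exact expressions in terms of confluent Heun connection coefficients~\cite{BIPT}, which Bonelli, Prieto-Varela and Tanzini have applied to near-extreme charged holes~\cite{BPT}. Whiting's integral transform~\cite{Whiting} has been understood as a hidden symmetry~\cite{AGH,CT} and as a Fourier transform~\cite{PV}. In Ref.~\cite{Flavor} such a transform is applied to Reissner-Nordstr\"om quasinormal modes and greybody factors. Chakravarty and Jain have found the exponentially small reflection amplitude at high frequency and fixed $l$~\cite{CJ}. As far as we know, however, the conclusion of Ref.~\cite{CDO} has been neither proved on any interval of frequencies nor shown to fail. Here we do both, in different ranges of the parameters.

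We write the line element as
\begin{equation}
ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega^2,\qquad \Delta\equiv r^2f=(r-r_+)(r-r_-),
\end{equation}
with $c=G=1$, $q=|Q|/M$, $v=\sqrt{1-q^2}$ and $r_\pm=M(1\pm v)$. The mass and the frequency $\omega>0$ are held fixed when $q$ varies. From now on we set $M=1$, so that $\omega$ stands for $M\omega$.

Our main results are the low-frequency formula~(\ref{low}), the resulting minimum~(\ref{min}) of the cross section at a nonextreme charge, and the partial wave inequality~(\ref{ineq}). All of them are obtained analytically.

Section~\ref{sec:cl} collects the facts we need about null rays. In Sec.~\ref{sec:pw} we set up the partial wave problem and prove a comparison lemma. Section~\ref{sec:res} contains our results, and Sec.~\ref{sec:fin} some closing comments. The low-frequency estimates are derived in two appendices.

\section{Classical Analysis\label{sec:cl}}

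A null geodesic with impact parameter $b$ is captured if $b<b_c$, where
\begin{equation}
b_c^{-2}=\max_{r>r_+}\,f/r^2 .
\end{equation}
Since $f$ increases with $q$ at each $r$, the critical parameter decreases, from $3\sqrt3$ at $q=0$ to $4$ at $q=1$. A partial wave corresponds to a ray with $b=\lambda/\omega$, where $\lambda=l+1/2$. The partial waves that are classically scattered therefore have $\lambda\ge4\omega$.

Along a radial ray $dt=\pm dx$, where the tortoise coordinate $x$ obeys $dx=dr/f$. Near the horizon $x\approx(\beta/4\pi)\ln(r-r_+)$, and the inverse Hawking temperature $\beta$ satisfies
\begin{equation}
\beta=\frac{2\pi(1+v)^2}{v},\qquad \frac{d\beta}{d(q^2)}=\frac{\pi q^2}{v^3}.
\label{beta}
\end{equation}
We shall use the combinations
\begin{equation}
k=v\omega,\qquad \gamma=\frac{(1+v^2)\,\omega}{v},\qquad \tau=\frac{\beta\omega}{2\pi}=\gamma+2\omega .
\end{equation}

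The capture cross section $\pi b_c^2$ and the area $4\pi(1+v)^2$ both decrease with $q$. However, $\beta$ diverges as $q\to1$. At any frequency, however low, there are thus nearly extreme holes with $\beta\omega\gg1$. Their areas differ by relative amounts smaller than $\omega$, and the area law cannot tell us which of them absorbs more.

\section{Partial Wave Analysis\label{sec:pw}}

\subsection{Massless Scalar Field Equation}

With $\Phi=r^{-1}\psi\,Y_{lm}e^{-i\omega t}$ and $L=l(l+1)$, the equation $\nabla^\mu\nabla_\mu\Phi=0$ becomes
\begin{equation}
\frac{d^2\psi}{dx^2}+(\omega^2-V)\psi=0,\qquad V=f\left(\frac{L}{r^2}+\frac{1}{r}\frac{df}{dr}\right).
\label{radial}
\end{equation}
We take the solution with
\begin{equation}
\psi\approx e^{-i\omega x}\quad(x\to-\infty),\qquad
\psi=A^{in}e^{-i\omega x}+A^{out}e^{i\omega x}+O(1/r)\quad(x\to\infty).
\label{bc}
\end{equation}
Flux conservation gives $|A^{in}|^2=1+|A^{out}|^2$.

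We may regard $L$ as a continuous parameter, and $A^{in}$ and $A^{out}$ are then entire functions of it. Their moduli are continuous in $q$ up to and including $q=1$. To see this, put the origin of $x$ at $r=3$. Then $V(x)$ is continuous in $q$ and $|V|\le C/(1+x^2)$ uniformly in $q$, so dominated convergence applies to the Born series.

\subsection{Absorption Cross Section}

The transmission probabilities and the absorption cross section are
\begin{equation}
T_l=\frac{1}{1+|A^{out}|^2},\qquad \sigma_{abs}=\frac{\pi}{\omega^2}\sum_{l=0}^\infty(2l+1)T_l .
\end{equation}
For $q<1$ we now express $|A^{out}|$ through an auxiliary equation. The transform is of Whiting's type~\cite{Whiting,PV}, and its Reissner-Nordstr\"om form appears in Ref.~\cite{Flavor}. We derive it because we need the exact dependence of the normalization on $q$.

The function $\chi=e^{-i\omega x}\psi/r$ obeys $(\Delta\chi')'+2i\omega r(r\chi)'=L\chi$. For ${\rm Im}\,z>0$ define $w(z)$ by
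\begin{equation}
e^{i\omega z}(1-z/2)^{2i\omega}\,w(z)=\int_{r_+}^\infty e^{i\omega zr}\chi(r)\,dr ,
\label{transform}
\end{equation}
with the principal branch of the power. The kernel satisfies
\begin{equation}
\left[\partial_r\Delta\partial_r-2i\omega\,r\partial_r r\right]e^{i\omega zr}
=\left[\partial_z z(z-2)\partial_z-2i\omega\,z\partial_z z-q^2\omega^2z^2\right]e^{i\omega zr}.
\end{equation}
We may integrate by parts without boundary terms, since $\Delta\chi$ and $\Delta\chi'+2i\omega r^2\chi$ vanish at $r_+$. The prefactor in Eq.~(\ref{transform}) then removes the term $z\partial_z z$, and we find
\begin{equation}
\left[z(z-2)w'\right]'+\left[\frac{\omega^2z^3}{z-2}-q^2\omega^2z^2-L\right]w=0 .
\label{dual}
\end{equation}
At large $|z|$ its solutions behave as $e^{\pm ikz}z^{-1\pm i\gamma}$.

Now put $z=it$ with $t>0$. At large $r$ we have $\chi=A^{out}/r+A^{in}e^{-2i\omega x}/r+O(r^{-2})$. Only the first term makes an unbounded contribution to Eq.~(\ref{transform}) as $t\to0$. Near the horizon $\chi\approx(r-r_+)^{-i\tau}/r_+$ up to a constant phase, and this controls the limit $t\to\infty$. Hence
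\begin{equation}
w(it)=-A^{out}\ln t+O(1)\quad(t\to0),\qquad
|w(it)|\approx\frac{e^{-\pi\omega}|\Gamma(1-i\tau)|}{\omega r_+}\,\frac{e^{-kt}}{t}\quad(t\to\infty).
\end{equation}

Let $\varphi(z)$ be the solution of Eq.~(\ref{dual}) that is regular at the origin, with $\varphi(0)=1$, and let
\begin{equation}
N=\lim_{t\to\infty}t\,e^{-kt}|\varphi(it)| .
\end{equation}
The Wronskian $z(z-2)(\varphi w'-\varphi'w)$ is constant. Its modulus is $2|A^{out}|$ at $z=0$ and $2kNe^{-\pi\omega}|\Gamma(1-i\tau)|/(\omega r_+)$ at $z=i\infty$. Using $|\Gamma(1-i\tau)|^2=\pi\tau/\sinh\pi\tau$ and $\tau=\omega r_+^2/v$, we obtain
\begin{equation}
\frac{1}{T_l}-1=\frac{\pi k\,e^{-2\pi\omega}}{\sinh(\beta\omega/2)}\,N^2 .
\label{rep}
\end{equation}

\subsection{A Comparison Lemma}

On the ray $z=te^{i\vartheta}$, Eq.~(\ref{dual}) reads
\begin{equation}
-\frac{d}{dt}\left[t\left(t-2e^{-i\vartheta}\right)\frac{d\varphi}{dt}\right]
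+\left[L+q^2\omega^2z^2-\frac{\omega^2z^3}{z-2}\right]\varphi=0 .
\label{ray}
\end{equation}
For suitable $\vartheta$ this operator has a positive real part. We can then adapt the standard inequality $0\le{\rm Re}\,(A^{-1})\le({\rm Re}\,A)^{-1}$ for such operators.

\medskip
\noindent\textbf{Lemma.} \emph{Suppose that Eq.~(\ref{ray}) is written as $-(p\varphi')'+(U+Eg)\varphi=0$, where $E\ge0$, $g=1$ or $g=t^2$, and $p$ and $U$ do not depend on $E$. Suppose that ${\rm Re}\,p\ge t^2$ and ${\rm Re}\,U\ge\nu^2-1/4$ for some $\nu>0$. Then, for every $t_1>0$:}

\emph{(a) $|\varphi(t_1)|$ is a nondecreasing function of $E$;}

\emph{(b) if $g=t^2$ and $E=k^2$, then $k^{\nu}|\varphi(t_1)|/I_\nu(kt_1)$ is a nonincreasing function of $k>0$.}

\medskip
\noindent Here $I_\nu$ is the modified Bessel function.

\medskip
\noindent\emph{Proof.} For functions with $h(t_1)=0$ and $t|h|^2\to0$ at the origin, the form
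\begin{equation}
B[h]=\int_0^{t_1}\left[t^2|h'|^2+\left(\nu^2-\tfrac14+Eg\right)|h|^2\right]dt
=\int_0^{t_1}\left[t\,|(t^{1/2}h)'|^2+(\nu^2+Eg)|h|^2\right]dt
\end{equation}
is positive definite. If $\varphi(t_1)$ vanished, multiplying the equation by $\bar\varphi$, integrating and taking the real part would give $B[\varphi]\le0$. So $\varphi$ has no zeros.

Differentiating the equation with respect to $E$ gives $p\varphi^2(\partial_E\ln\varphi)'=\int_0^tg\varphi^2dt$. Therefore
\begin{equation}
\partial_E\ln\varphi(t_1)=\int_0^{t_1}g(t)\,G(t,t)\,dt,\qquad
G(t,t)=\varphi(t)^2\int_t^{t_1}\frac{dt'}{p\,\varphi^2},
\label{trace}
\end{equation}
where $G$ is the Green function that is regular at $0$ and vanishes at $t_1$. Let $h=G(\cdot,t)$. Multiplying its equation by $\bar h$ and integrating, we get
\begin{equation}
{\rm Re}\,G(t,t)\ge B[h]\ge0 .
\label{pos}
\end{equation}
This proves (a).

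For (b), consider the real equation with $p=t^2$ and $U=\nu^2-1/4$. It has the solution $\varphi_0=k^{-\nu}t^{-1/2}I_\nu(kt)$, whose leading term at $t=0$ is independent of $k$. Equation~(\ref{trace}) thus holds for $\varphi_0$ and the corresponding Green function $G_0$.

The $B$-inner product of a function with $G_0(\cdot,t)$ is the value of that function at $t$. The Cauchy-Schwarz inequality and Eq.~(\ref{pos}) then give
\begin{equation}
|G(t,t)|^2\le G_0(t,t)\,B[h]\le G_0(t,t)\,{\rm Re}\,G(t,t).
\end{equation}
Hence ${\rm Re}\,G(t,t)\le G_0(t,t)$, and so $\partial_E\ln|\varphi(t_1)|\le\partial_E\ln\varphi_0(t_1)$. \hfill$\square$

\section{Results\label{sec:res}}

\subsection{Ordering of the Partial Waves}

\emph{For every $\omega>0$ and $0\le q\le1$,}
\begin{equation}
1>T_0>T_1>T_2>\cdots .
\label{order}
\end{equation}

To prove this, take $q<1$ and $\vartheta=3\pi/4$ in Eq.~(\ref{ray}). The charge term is then purely imaginary, and
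\begin{equation}
{\rm Re}\,p=t^2+\sqrt2\,t,\qquad
{\rm Re}\left[q^2\omega^2z^2-\frac{\omega^2z^3}{z-2}\right]=\frac{\sqrt2\,\omega^2t^3}{|z-2|^2}\ge0 .
\end{equation}
Part (a) of the lemma applies with $g=1$, $E=\lambda^2-\nu^2$ and any small $\nu>0$. Thus $|\varphi|$ is nondecreasing in $\lambda>0$ at each point of the ray.

The coefficient of the growing solution $e^{-ikz}z^{-1-i\gamma}$ in $\varphi$ is the same on all rays in the upper half plane. Its modulus is $e^{-\pi\gamma/2}N$, so $N$ is nondecreasing in $\lambda$. By Eq.~(\ref{rep}) the transmission probability is nonincreasing in $\lambda$, and this extends to $q=1$ by continuity.

The transmission probability is also analytic in $\lambda$, lies in $(0,1]$, and tends to zero as $\lambda\to\infty$. It therefore decreases strictly for $\lambda>0$, which gives Eq.~(\ref{order}).

\subsection{Where Absorption Decreases with the Charge}

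\emph{Let $l+1/2>2\omega$ and $\nu=\sqrt{(l+1/2)^2-4\omega^2}$. Then}
\begin{equation}
(1-q^2)^{\nu}\,\sinh\!\left(\frac{\beta\omega}{2}\right)\left(\frac1{T_l}-1\right)
\quad\text{\emph{is nondecreasing on} }0\le q<1 .
\label{ineq}
\end{equation}

For the proof we take $\vartheta=\pi/2$ and use $q^2\omega^2=\omega^2-k^2$. Equation~(\ref{ray}) has the form required by the lemma, with $g=t^2$, $E=k^2$, $p=t(t+2i)$ and
\begin{equation}
U=L-\omega^2t^2-\frac{i\omega^2t^3}{2-it},\qquad
{\rm Re}\,U=L-\frac{4\omega^2t^2}{4+t^2}\ge\nu^2-\frac14 .
\end{equation}
Let $t_1\to\infty$ in part (b), using $I_\nu(kt_1)\approx e^{kt_1}/\sqrt{2\pi kt_1}$. We find that $k^{\nu+1/2}N$ is nonincreasing in $k=v\omega$. Together with Eq.~(\ref{rep}), this is the statement~(\ref{ineq}).

The inequality is sharp as $\omega\to0$ at fixed $q$. In that limit $T_l\propto r_+^2v^{2l}\omega^{2l+2}$~\cite{MS}, and the quantity~(\ref{ineq}) becomes independent of $q$. We now draw three consequences.

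\medskip
\noindent$(i)$ \emph{If $0<q_1<1$ and the condition}
\begin{equation}
l(l+1)+\frac{v}{(1+v)^2}\ \ge\ \omega^2\left(4+\frac{\pi^2q^4}{4v^2}\right)
\label{cond}
\end{equation}
\emph{holds at $q=q_1$, then $T_l$ decreases strictly on $0\le q\le q_1$. If it holds for $l=0$, so does $\sigma_{abs}$.}

Indeed, Eq.~(\ref{cond}) implies $\lambda>2\omega$, and it remains true when $q$ is lowered. From Eqs.~(\ref{beta}), (\ref{order}) and~(\ref{ineq}), with $X=\beta\omega/2$,
\begin{equation}
-\frac{\partial T_l}{\partial(q^2)}\ \ge\ \frac{T_l(1-T_l)}{v^2}\left[\nu-\frac{\pi\omega q^2}{2v}\coth X\right].
\label{deriv}
\end{equation}
We have $\pi\omega q^2/v=X(1-v)/(1+v)$ and $(X\coth X)^2<1+X^2$. The bracket is therefore positive if
\[
4\nu^2\ge\left(\frac{1-v}{1+v}\right)^2+\left(\frac{\pi\omega q^2}{v}\right)^2 ,
\]
which is Eq.~(\ref{cond}).

For example, $\sigma_{abs}$ decreases on $q\le0.5$ if $\omega\le0.24$, and on $q\le0.9$ if $\omega\le0.12$. For small $\omega$ it decreases throughout the range $v\ge2\omega^{2/3}$. At any frequency, $T_l$ decreases on $q\le0.9$ whenever $\sqrt{l(l+1)}\ge3.54\,\omega$.

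\medskip
\noindent$(ii)$ \emph{There is a frequency $\omega_1$ such that $\sigma_{abs}$ decreases strictly on $0\le q\le0.9$ for all $\omega\ge\omega_1$.}

This does not follow from the limit $\sigma_{abs}\to\pi b_c^2$. The oscillations about that limit have amplitude of order $1/\omega$ and phase $2\pi b_c\omega$~\cite{DEF}, so their derivative with respect to $q$ is not small.

We split the partial waves at $\lambda=3.8\,\omega$. All estimates below are uniform in $q\le0.9$.

For $\lambda\le3.8\,\omega$ and large $\omega$ we have $V/\omega^2\le0.91$, because $b_c\ge4$. The $x$ derivatives of $V/\omega^2$ are uniformly bounded and integrable. The WKB expansion without turning points~\cite{Olver} then shows that $\psi$ is uniformly bounded and that $\mathcal R=A^{out}/A^{in}$ is $O(\omega^{-n})$ for every $n$. First-order perturbation theory gives
\begin{equation}
\frac{\partial\mathcal R}{\partial(q^2)}=\frac{1}{2i\omega}\int\frac{\partial V}{\partial(q^2)}\left(\frac{\psi}{A^{in}}\right)^2dx=O(\omega).
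\end{equation}
Since $T_l=1-|\mathcal R|^2$, these waves together contribute $o(1)$ to the derivative of $\sum(2l+1)T_l$.

For $\lambda>3.8\,\omega$ we have $\nu>0.85\lambda$ and $\pi\omega q^2/2v<0.77\lambda$. At large $\omega$ the bracket in Eq.~(\ref{deriv}) thus exceeds $0.05\lambda$, and each of these $T_l$ decreases.

One of these waves has $|\lambda-b_c\omega|\le1/2$. At the top of its barrier $V_{max}-\omega^2=O(\omega)$, and $|d^2V/dx^2|$ is of order $\omega^2$. The parabolic barrier formula~\cite{Kemble,Ramond},
\begin{equation}
T_l=\left[1+\exp\frac{2\pi(V_{max}-\omega^2)}{\sqrt{2|d^2V/dx^2|}}\right]^{-1}+o(1),
\end{equation}
shows that $T_l(1-T_l)$ is bounded away from zero. By Eq.~(\ref{deriv}), this wave contributes less than $-c\,\omega^2$ to the derivative, with $c>0$. This proves $(ii)$.

\medskip
\noindent$(iii)$ \emph{For $l+1/2>2\omega$, the Hawking flux $n_l=T_l/(e^{\beta\omega}-1)$ decreases strictly on the whole interval $0\le q<1$.}

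Here we write
\[
1/n_l=\left(e^{\beta\omega}-1\right)+2e^{\beta\omega/2}\sinh(\beta\omega/2)\left(T_l^{-1}-1\right).
\]
Both terms increase with $q$, by Eqs.~(\ref{beta}) and~(\ref{ineq}).

\medskip
Some restriction on $l$ is to be expected in $(i)$. At fixed $l$ and large $\omega$, Chakravarty and Jain find $|\mathcal R|\approx2e^{-4\pi\omega}$ for $q=0$ and $|\mathcal R|\approx\sqrt3\,e^{-4\pi\omega}$ for $0<q<1$~\cite{CJ}. Charge then enhances the absorption of an individual wave. By $(ii)$, this effect does not survive in the total cross section for $q\le0.9$. The effect we describe next does.

\subsection{Low Frequencies and the Weakest Absorber}

Let $\Lambda=\ln(1/\omega)$, and let $\Psi$ be the digamma function. In Appendices~\ref{app:s} and~\ref{app:l} we prove the following formula. \emph{As $\omega\to0$, uniformly in $0\le q<1$,}
\begin{equation}
\frac{\sigma_{abs}(q)}{\sigma_{abs}(1)}=(1+v^2)\,\frac{1-e^{-\beta\omega}}{1-e^{-2\pi\gamma}}
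\Big\{1-12\omega^2\left[{\rm Re}\,\Psi(1+i\gamma)-\ln\gamma\right]+O\!\left(\omega^2(v+\omega)\Lambda^2\right)\Big\}.
\label{low}
\end{equation}
At fixed $q$ the right hand side tends to $(1+v)^2$, the ratio of the horizon areas. Near extremality it gives our main result.

\medskip
\emph{For every sufficiently small $\omega$, the cross section is not a monotonic function of $q$. Its minimum over $0\le q\le1$, and any charge $q_*$ at which the minimum is attained, satisfy}
\begin{equation}
\frac{\sigma_{abs}(q_*)}{\sigma_{abs}(1)}=1-\frac{8\pi^4}{5}\,\frac{\omega^2}{\Lambda^4}\,[1+o(1)],
\qquad
\sqrt{1-q_*^2}=\frac{2\pi\omega}{\Lambda}\,[1+o(1)].
\label{min}
\end{equation}

To derive this, we write the thermal factor in Eq.~(\ref{low}) as
\begin{equation}
\frac{1-e^{-\beta\omega}}{1-e^{-2\pi\gamma}}=1+\frac{1-e^{-4\pi\omega}}{e^{2\pi\gamma}-1}.
\label{thermal}
\end{equation}
If $\gamma\le1$, then $v\ge\omega$, and the last term exceeds $cv$ for some constant $c>0$. The braces in Eq.~(\ref{low}) equal $1+O(\omega^2\Lambda^2)=1+o(v)$. Hence $\sigma_{abs}(q)>\sigma_{abs}(1)$ in this range.

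If $\gamma\ge1$, then $v\le2\omega$. We use the expansion~\cite{AS}
\begin{equation}
{\rm Re}\,\Psi(1+i\gamma)-\ln\gamma=\frac1{12\gamma^2}+\frac1{120\gamma^4}+O(\gamma^{-6}).
\end{equation}
Since $\omega^2/\gamma^2=v^2+O(\omega^4)$, the first term cancels the factor $1+v^2$ in Eq.~(\ref{low}). What remains is
\begin{equation}
\frac{\sigma_{abs}(q)}{\sigma_{abs}(1)}-1=\frac{1-e^{-4\pi\omega}}{e^{2\pi\gamma}-1}
-\frac{\omega^2}{10\gamma^4}\left[1+O(\gamma^{-2})\right]+O(\omega^3\Lambda^2).
\label{near}
\end{equation}

Let $\gamma_0=\Lambda/2\pi$, so that $e^{-2\pi\gamma_0}=\omega$. For $1\le\gamma\le\gamma_0/2$ the first term exceeds $\omega^{3/2}$ and the others are $O(\omega^2)$. For $\gamma_0/2\le\gamma\le\gamma_0$ the first term exceeds $\omega^2$ and the others are $o(\omega^2)$. So the right hand side is positive up to $\gamma_0$.

For $\gamma\ge\gamma_0$ it is at least $-[1+o(1)]\,\omega^2/(10\gamma^4)-O(\omega^3\Lambda^2)$. At $\gamma=(1+\eta)\gamma_0$, with any fixed $\eta>0$, the first term is $O(\omega^{2+\eta})$ and this bound is attained. Since $\eta$ is arbitrary, the minimum is $-[1+o(1)]\,\omega^2/(10\gamma_0^4)$, and it can occur only where $\gamma/\gamma_0\to1$. This is Eq.~(\ref{min}).

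Equation~(\ref{near}) also shows why the area law misleads here. The excess $2v$ in the relative horizon area comes from the last term of Eq.~(\ref{thermal}). That term is Boltzmann suppressed once the temperature falls below the frequency. The terms of order $v^2$ cancel, and the next one, $-v^4/(10\omega^2)$, is negative.

\section{Final Remarks\label{sec:fin}}

We have examined the conclusion of Ref.~\cite{CDO} that charge reduces the scalar absorption cross section. It holds for all charges up to $q=0.9$ when $M\omega\le0.12$, and again when $M\omega$ is large. At low frequency it holds as long as $1-q^2\ge4(M\omega)^{4/3}$.

Closer to extremality it fails. The hole that absorbs a low-frequency wave least has Hawking temperature close to $\omega/\ln(1/M\omega)$, although its horizon and its capture disc are both larger than those of the extreme hole. The dip is shallow and narrow, so there is no conflict with the numerical curves for $q=0$, $0.5$ and $1$.

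Our analysis does not give the complete picture. We have not proved that the total cross section decreases at intermediate frequencies, or at high frequencies for $q>0.9$. We have not found explicit values for $\omega_1$ or for the largest frequency at which the dip persists. We have also treated the field as a classical test field, and have not considered the angular distribution of the scattered wave. A numerical study of the region $\sqrt{1-q^2}\lesssim M\omega$ would show how far the dip extends.

\appendix

\section{The s wave at low frequency\label{app:s}}

Throughout the appendices $\omega$ is small and $0<v\le1$. Constants, including those implied by $O(\cdot)$, are independent of $v$, $\omega$ and $l$.

Let $y=\int_r^\infty dr/\Delta$ and $\rho=r-1$. Then $\rho=v\coth vy$ and $\Delta=v^2/\sinh^2vy$. For $l=0$ the function $R=\psi/r$ obeys
\begin{equation}
R''+PR=0,\qquad P=\omega^2(1+\rho)^4 ,
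\end{equation}
where a prime now denotes $d/dy$. Spatial infinity is at $y=0$. The horizon is at $y=\infty$, where $P\to K^2$ with $K=\omega r_+^2$.

Let $R_H\approx e^{iKy}$ be the solution that is ingoing at the horizon. Let $R_\infty$ be the solution that is outgoing at infinity, with $|R_\infty|\approx y$. With $W[a,b]=a'b-ab'$,
\begin{equation}
T_0=\frac{4\omega K}{|W[R_\infty,R_H]|^2}.
\label{T0}
\end{equation}

\subsection{Elementary estimates}

Suppose that $\Pi(y)$ decreases on $y\ge1$, with $K^2\le\Pi\le K^2+C\omega^2/y$. For any solution of $R''+\Pi R=0$, the quantity $\mathcal E=|R'|^2+\Pi|R|^2$ satisfies $|(\ln\mathcal E)'|\le|(\ln\Pi)'|$. It therefore varies only by a bounded factor. In particular, the solution $S(y,y_0)$ with $S=0$ and $\partial_yS=1$ at $y=y_0$ obeys
\begin{equation}
|\partial_yS|\le C,\qquad |S|\le C\min(|y-y_0|,1/\omega).
\label{S}
\end{equation}

Let $j$ be a solution with $|j|\to1$ and $j'/j\to iK$ as $y\to\infty$. It is bounded. The function $\zeta=j'-i\sqrt\Pi\,j$ tends to zero and obeys
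\[
\zeta'=-i\sqrt\Pi\,\zeta-i(\sqrt\Pi)'j .
\]
Hence $|\zeta|\le C(\sqrt\Pi-K)\le C\omega/y$, and the same bound holds for $n=j'-iKj$.

We use this bound for $y\ge1/\omega$. For smaller $y$ we integrate $n'=-iKn-(\Pi-K^2)j$ down from $y=1/\omega$. Together with the flux relation ${\rm Im}(\bar jj')=K$, this gives
\begin{equation}
j'=iKj+O(\omega^2\Lambda),\qquad |j|=1+O(\omega\Lambda)\qquad(y\ge1).
\label{j}
\end{equation}

\subsection{A solvable equation}

Using $\rho^2=\Delta+v^2$ we write $P=P_0+P_1$, with
\begin{equation}
P_0=\omega^2\left[1+6v^2+v^4+4(1+v^2)\rho+6\Delta\right],\qquad
P_1=\omega^2\Delta\,(4\rho+\rho^2+v^2).
\end{equation}
Since $0\le\rho-v\le1/y$ and $\Delta\le1/y^2$, both $P$ and $P_0$ satisfy the conditions on $\Pi$. For $y\ge1$ we also have
\begin{equation}
0\le P_1\le C\omega^2y^{-3},\qquad
\big|P_1-P_1|_{v=0}\big|\le C\omega^2y^{-3}\min(v^2y^2,1).
\label{P1}
\end{equation}

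The potential $P_0$ is of Eckart's type~\cite{Eckart}. Let $s=\frac12(1+\sqrt{1-24\omega^2})$, and let $F$ be the solution of $R''+P_0R=0$ with $F\approx y^s$ as $y\to0$. The solution that behaves as $e^{iKy}$ at the horizon is
\begin{equation}
H=e^{iKy}\left(1-e^{-2vy}\right)^s{}_2F_1\!\left(s-i\gamma,\,s-2i\omega;\,1-i\tau;\,e^{-2vy}\right).
\end{equation}
Its behavior as $y\to0$~\cite{AS} gives
\begin{equation}
J\equiv W[F,H]=\frac{(2v)^{1-s}\,\Gamma(2s)\,\Gamma(1-i\tau)}{\Gamma(s-i\gamma)\,\Gamma(s-2i\omega)}.
\label{J}
\end{equation}
Gamma function factors of this kind are familiar from matched asymptotic expansions and from the Heun formulas~\cite{MS,BIPT,BPT}. What we need in addition is a uniform bound on the charge dependence of everything else.

Set $\hat H=H/J$. We have $W[R_\infty,\hat H]'=-P_1R_\infty\hat H$, and $H-R_H$ tends to zero at the horizon together with its derivative. Therefore
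\begin{equation}
\frac{W[R_\infty,R_H]}{J}=1+W[R_\infty-F,\hat H]\Big|_{y=1}-\int_1^\infty P_1R_\infty\hat H\,dy .
\label{exact}
\end{equation}

\subsection{The remainder}

We first estimate the three solutions at $y=1$.

On $0<y\le1$ we have $P_0-6\omega^2/y^2=O(\omega^2/y)$ and $P_0-P_0|_{v=0}=O(\omega^2v^2/y)$. Iterating the Volterra equation for $F$ about $y^s$ gives $(F,F')=(1,1)+O(\omega^2)$ at $y=1$. It also shows that these data differ from their values at $v=0$ by $O(\omega^2v^2)$.

For $v=0$ the equation $R''+PR=0$ has the Couch-Torrence symmetry $R(y)\to yR(1/y)$~\cite{Couch}. In that case $R_\infty=y\,j(1/y)$, with $\Pi=P$. By Eq.~(\ref{j}) we can choose its phase so that $(R_\infty,R_\infty')=(1,1)+O(\omega\Lambda)$ at $y=1$.

For $v>0$ we treat $P-P|_{v=0}=O(\omega^2v^2/y^2)$ as a perturbation on $0<y\le1$. By the symmetry and Eq.~(\ref{S}), the Volterra kernel is bounded by $Cyy_0\min(1/y_0,1/\omega)$ for $y_0\le y$. Its $y$ derivative at $y=1$ obeys the same bound. In the norm $\sup|R|/y$, the Volterra operator is thus bounded by
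\[
C\omega^2v^2\int_0^1\min(1/y_0,1/\omega)\,dy_0=O(\omega^2v^2\Lambda).
\]
The data of $R_\infty$ at $y=1$ therefore differ from their values at $v=0$ by $O(\omega^2v^2\Lambda)$.

Finally, Eq.~(\ref{j}) with $\Pi=P_0$ gives $\hat H'/\hat H=iK+O(\omega^2\Lambda)$. Using $W[F,\hat H]=1$ and $K=\omega+O(\omega v)$, we find
\[
(\hat H,\hat H')=(1+i\omega,\,i\omega)+O(\omega v+\omega^2\Lambda)\qquad\text{at }y=1 .
\]

Let $\epsilon=\omega^2(v+\omega)\Lambda^2$. These estimates show that the Wronskian on the right of Eq.~(\ref{exact}) is a $v$-independent quantity of size $O(\omega\Lambda)$, plus $O(\epsilon)$.

We turn to the integral. For $1\le y\le1/\omega$ the bound $P\le C\omega^2$ gives $R_\infty=y\,[1+O(\omega\Lambda+\omega^2y^2)]$, and $\hat H=1+O(\omega y)$. For larger $y$ the bound on $\mathcal E$ gives $R_\infty\hat H=O(1/\omega)$. For all $y\ge1$, then,
\[
R_\infty\hat H=y+O\big(\omega\Lambda y+y\min(\omega y,1)\big).
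\]
From Eq.~(\ref{P1}) we obtain
\begin{equation}
\int_1^\infty P_1R_\infty\hat H\,dy=\int_1^\infty y\,P_1|_{v=0}\,dy+O(\omega^2v+\omega^3\Lambda).
\end{equation}

The right hand side of Eq.~(\ref{exact}) is therefore $c_1(\omega)+O(\epsilon)$, where $c_1=1+O(\omega\Lambda)$ does not depend on $v$. Since $|J|=|H/\hat H|=1+O(\omega\Lambda)$, we also see that $T_0\ge\omega^2$.

\subsection{The transmission probability}

We now combine Eqs.~(\ref{T0}) and~(\ref{J}). Using $K/|\Gamma(1-i\tau)|^2=(v/\pi)\sinh\pi\tau$, we get
\begin{equation}
T_0=c_2(\omega)\,v^{2s-1}\sinh(\pi\tau)\,|\Gamma(s+i\gamma)|^2\,[1+O(\epsilon)],
\end{equation}
with $c_2$ independent of $v$. By Stirling's formula, the explicit function of $v$ tends to $\pi\omega^{2s-1}e^{2\pi\omega}$ as $v\to0$. Since $T_0$ is continuous at $q=1$,
\begin{equation}
\frac{T_0(q)}{T_0(1)}=(1+v^2)^{2s-1}\left(1-e^{-\beta\omega}\right)
\frac{e^{\pi\gamma}|\Gamma(s+i\gamma)|^2}{2\pi\gamma^{2s-1}}\,[1+O(\epsilon)].
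\label{ratio}
\end{equation}

At $s=1$ the last fraction equals $1/(1-e^{-2\pi\gamma})$. We expand its logarithm in $s-1=-6\omega^2+O(\omega^4)$. The first derivative at $s=1$ is $2[{\rm Re}\,\Psi(1+i\gamma)-\ln\gamma]$, which is $O(\Lambda)$ because $\gamma\ge2\omega$. The second derivative is bounded uniformly in $\gamma$. Also $(1+v^2)^{2s-2}=1+O(\omega^2v^2)$. Thus $T_0(q)/T_0(1)$ equals the right hand side of Eq.~(\ref{low}).

\section{The higher partial waves\label{app:l}}

It remains to bound the waves with $l\ge1$. Here a prime denotes $d/dr$. With $R=\psi/r$, the function $Z=\Delta R'/R$ obeys
\[
Z'+\frac{Z^2+\omega^2r^4}{\Delta}=L .
\]
The function $Z_*=l\Delta/\rho-\omega r^2$ satisfies
\begin{equation}
Z_*'+\frac{Z_*^2+\omega^2r^4}{\Delta}=L-l(l-1)\frac{v^2}{\rho^2}-2\omega r-\frac{2\omega r^2}{\Delta}Z_* ,
\end{equation}
which is less than $L$ wherever $Z_*\ge0$.

Let $(r_1,r_2)$ be the largest interval containing $r=3$ on which $Z_*>0$. Since $r-r_+\le\Delta/\rho\le2(r-r_+)$, the quantities $r_1-r_+$ and $1/r_2$ both lie between two positive constant multiples of $\omega/l$. It follows that
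\begin{equation}
\omega(x_2-x_1)\le\omega\int_{r_1}^{r_2}\frac{r^2\,dr}{(r-r_+)^2}\le Cl,\qquad
\left(\int_{-\infty}^{x_1}+\int_{x_2}^\infty\right)\frac{V}{\omega}\,dx\le Cl .
\label{outer}
\end{equation}

Take the real solution with $R(r_1)=1$ and $R'(r_1)=0$. By comparison, $Z\ge Z_*$ on the interval, so
\begin{equation}
R(r_2)\ge(\rho_2/\rho_1)^l\,e^{-\omega(x_2-x_1)} .
\end{equation}
Its amplitude $\mathcal A=[\psi^2+\omega^{-2}(d\psi/dx)^2]^{1/2}$ is at least $r_2R(r_2)$ at $x_2$. It is at most $C$ at $x_1$, where $d\psi/dx=f=\omega\rho_1/l$.

Equation~(\ref{radial}) gives $|d\ln\mathcal A/dx|\le V/2\omega$, an estimate of the type used in Ref.~\cite{Visser}. By Eq.~(\ref{outer}), the amplitude changes by at most a factor $C^l$ outside the interval.

Every real solution is the real part of a multiple of the solution~(\ref{bc}). Hence $\mathcal A(\infty)/\mathcal A(-\infty)\le|A^{in}|+|A^{out}|\le2/\sqrt{T_l}$. Using $\rho_1\le C(v+\omega)$ and $r_2>\rho_2\ge c/\omega$, we conclude that
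\begin{equation}
T_l\le C^l\,\omega^{2l+2}(v+\omega)^{2l}.
\end{equation}
By continuity this also holds at $v=0$.

For small $\omega$ the sum $\sum_{l\ge1}(2l+1)T_l$ is therefore $O(\omega^4(v+\omega)^2)$. Since $T_0\ge\omega^2$, these waves change $\sigma_{abs}$ by a relative amount $O(\epsilon)$. This completes the proof of Eq.~(\ref{low}).

\end{document}
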